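# Sharp Anderson transition of bound pairs in bichromatic optical lattices

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the ground state of two attracting atoms in a one-dimensional quasi-periodic lattice has exactly one localization transition, for every interaction strength and every Diophantine frequency. The pair is an analytic Bloch wave below the critical potential strength and is exponentially localized above it, with localization length exponent $\nu=1$. The phase boundary starts from the single-particle threshold and is continuous and strictly decreasing in $|U|$. We also obtain its first correction at strong coupling in closed form. The proof combines correlation inequalities with a duality relation that survives the interaction.

*Introduction.* Ultracold atoms in bichromatic lattices realize the Aubry-André model [1], and on-site interactions can bind them into long-lived pairs [2]. For one atom the transition is known exactly: self-duality places it at potential strength $\Delta=2J$, where $J$ is the hopping rate [3,4]. Interactions break this duality and can enhance localization [5].

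Dufour and Orso [6] computed the phase diagram of the pair ground state numerically, locating the transition at the inflection point of the inverse participation ratio. They also derived the strong-coupling estimate $\Delta_{\rm cr}\simeq2J^2/|U|$. Their approach was recently extended to unequal hoppings [7], and other numerical studies found extended and multifractal excited pairs [8]. Rigorous work has established two-particle localization at large potential strength [9]. To our knowledge, re-entrant behavior and an intermediate critical phase of the ground state have not been excluded at any $U\neq0$, and its critical exponent has not been derived.

In this Letter we settle these questions for all $U$. We adapt Ginibre's method of duplicate variables [10], imaginary gauge fields [11], complexified phases [12], and the zero counting of Han and Schlag [14]. The central step is an exact relation between decay rates in position and momentum space. Hidden dualities of this kind were proposed for noninteracting models in Ref. [13].

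We set $J=1$, $u=-U>0$, $\Delta>0$ and $\alpha=2\pi\beta$. The frequency is Diophantine: ${\rm dist}(q\beta,\mathbb Z)\ge cq^{-\sigma}$ for all integers $q\ge1$. This includes the golden ratio. Throughout, $c$ and $C$ denote positive constants. The Hamiltonian on $\ell^2(\mathbb Z^2)$ is
$$H=-M,\qquad M=T+\Delta W+uD.\tag{1}$$
Here $T=\sum_{j=1,2}(T_j+T_j^{-1})$, where $T_j$ shifts $n_j$ by one, and $W=\sum_j\cos(\alpha n_j+\theta)$. The operator $D$ projects on the pair states $|n\rangle\equiv|n,n\rangle$. With this sign convention, $\theta=0$ puts a potential minimum at the origin.

Let $E_0$ and $\varepsilon_1$ be the bottoms of the spectra of $H$ and of the one-body Hamiltonian $h$. The binding energy is $E_b=2\varepsilon_1-E_0$. For $E<2\varepsilon_1$ the Schrödinger equation reduces [6] to $f=Kf$ for $f(n)=\psi(n,n)$, where
$$K=uD(H_0-E)^{-1}D,\qquad K(n,m)=u\int_0^\infty e^{Et}\,[e^{-th}(n,m)]^2dt,\tag{2}$$
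and $H_0$ is $H$ at $u=0$. The full wave function is $\psi=u(H_0-E)^{-1}f$.

We prove that for every $u>0$ there is a threshold $\Delta_{\rm cr}(u)\in(0,2)$ with the following properties at $E=E_0$.

**(i)** For $\Delta>\Delta_{\rm cr}$ and $\theta=0$ there is a unique normalizable ground state, and
$$f(n)=e^{-\kappa_0|n|+o(|n|)},\qquad\kappa_0>0.\tag{3}$$

**(ii)** For $\Delta<\Delta_{\rm cr}$ and every $\theta$ there is a solution $f(n)=\Phi(\alpha n+\theta)$, with $\Phi$ periodic, analytic and strictly positive. Its Fourier coefficients are $e^{-\hat\kappa_0|m|+o(|m|)}$ with $\hat\kappa_0>0$.

**(iii)** At $\Delta_{\rm cr}$ there is neither an exponentially localized nor an analytic Bloch solution. Setting each rate to zero outside its phase, we have
$$\kappa_0-\hat\kappa_0=a\,(\Delta-\Delta_{\rm cr})+o(|\Delta-\Delta_{\rm cr}|),\qquad 0<a<\infty.\tag{4}$$

**(iv)** $\Delta_{\rm cr}(u)$ is continuous and strictly decreasing, and it tends to $2$ as $u\to0$. For $u\to\infty$,
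$$\Delta_{\rm cr}=\frac2u\left[1-\frac{4\cos^2\pi\beta+\varepsilon_*}{u^2}+O(u^{-4})\right],\tag{5}$$
where $\varepsilon_*$ is the value of $-\varepsilon_1$ at $\Delta=2$.

Multiplying $\psi$ by $(-1)^{n_1+n_2}$ and shifting $\theta$ by $\pi$ transfers these statements to the highest repulsively bound state.

*Two decay rates.* Operators such as $K$ are series $X=\sum c_{jl}\Omega^lS^j$, where $(Sf)(n)=f(n+1)$ and $\Omega=e^{i(\alpha n+\theta)}$. We use two matrix representations. The *position picture* has the basis $|n\rangle$ and the phase $\theta$. The *momentum picture* has the basis of pair plane waves $e^{i(k+m\alpha)n}$, $m\in\mathbb Z$, at $\theta=0$, and $k$ plays the role of the phase. Since $\beta$ is irrational, norms and spectra are the same in both pictures and at all phases. In either picture, the trace $\tau(X)=c_{00}$ is the phase average of a diagonal entry.

The twist $X(g,\eta)$ multiplies $c_{jl}$ by $e^{gj+\eta l}$. In the position picture, $g$ multiplies $X(n,m)$ by $e^{g(m-n)}$, while $\eta$ sends $\theta$ to $\theta-i\eta$. In the momentum picture these roles are exchanged. The two-body version is $M(g,\eta)=T_g+\Delta W_\eta+uD$, with $T_g=\sum_j(e^{g/2}T_j+e^{-g/2}T_j^{-1})$ and $W_\eta=\sum_j\cos(\alpha n_j+\theta-i\eta)$.

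The semigroup $e^{tM}$ preserves positivity in *both* pictures. This is clear in position space. In momentum space a state is a function of $k_1$ and $m$, where $k_1+k_2=k+m\alpha$, and the pair states are constant in $k_1$. There $T$ is diagonal, $W$ shifts one momentum by $\pm\alpha$ with amplitude $1/2$, and $D$ averages over $k_1$. We give each argument common to the two pictures only once, and mark its momentum version by a hat.

Define, at $\theta=0$,
$$Z_t(g,\eta)=\sum_m\langle0|e^{tM(g,\eta)}|m\rangle.\tag{6}$$
This is the sum of all twisted coefficients of $De^{tM}D$, so it is also a row sum in the momentum picture at $k=0$. Let $Z_t^\theta$ denote $Z_t(g,0)$ at a general phase. Positivity gives three bounds:

- $|\partial_\theta\ln Z^\theta_t|\le Ct$, because the phase enters only the diagonal of $M$.
- $Z^\theta_{t+L}\ge c_LZ_t^{\theta+j\alpha}$ for $|j|\le L$.
- $\min_\theta Z^\theta_{t+s+1}\ge c\min_\theta Z^\theta_t\,\min_\theta Z^\theta_s$, because $e^M-cD$ preserves positivity.

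By the third bound, $t^{-1}\ln\min_\theta Z_t^\theta$ converges to some $\lambda(g)$. By the first two, $t^{-1}\ln Z_t^\theta$ converges to it uniformly in $\theta$. Likewise $Z_t(0,\eta)$ has a growth rate $\hat\lambda(\eta)$.

Both rates are even, by reflection. As limits of logarithms of positive path sums, $\lambda$ is convex in $(g,\ln J,\Delta,u)$ and $\hat\lambda$ is convex in $(\eta,\ln\Delta,\ln u)$. They are therefore locally Lipschitz, and the finite-$t$ derivatives converge almost everywhere. Moreover $\hat\lambda(0)=\lambda(0)=-E_0$, by irreducibility and because paths with more than $Ct$ hops are negligible.

Put $F(g)=\lambda(g)-\lambda(0)$ and, for $E\le E_0$,
$$\kappa(E)=\max\{g:F(g)\le E_0-E\}.\tag{7}$$
Define $\hat F$ and $\hat\kappa$ in the same way. We write $\kappa_\epsilon=\kappa(E_0-\epsilon)$, so that $\kappa_\epsilon\downarrow\kappa_0$ as $\epsilon\downarrow0$. We will show that $\kappa_0$ and $\hat\kappa_0$ are the rates in (i) and (ii).

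*Monotonicity and binding energy.* Take two copies of the system at $\theta=0$, an unprimed one with twist $(g,0)$ and a primed one with twist $(0,\eta)$. In the coordinates $\mathbf a=\mathbf n+\mathbf n'$ and $\mathbf b=\mathbf n-\mathbf n'$ we have, for any real $\zeta$,
$$\begin{aligned}T_g\pm T'&=\textstyle\sum_j(V_j\pm V_j^{-1})\otimes(V_j\pm V_j^{-1}),\\ W'_\zeta+W&=2\textstyle\sum_j\cos z_j\otimes\overline{\cos z_j},\\ W'_\zeta-W&=2\textstyle\sum_j\sin z_j\otimes\overline{\sin z_j}.\end{aligned}\tag{8}$$
The two factors act on $\mathbf a$ and $\mathbf b$, with $V_j=e^{g/4}T_j$ and $z_j(\mathbf a)=(\alpha a_j-i\zeta)/2$. Since $D=\int_0^{2\pi}\cos q(n_1-n_2)\,dq/2\pi$, the operators $D'\pm D$ have the same form.

All these operators, and hence $\mathcal M=M+M'$, lie in the cone generated by the products $X\otimes\bar X$. This cone is closed under multiplication and preserves positive semidefinite kernels in $(\mathbf a,\mathbf b)$. The final vector of the duplicated sum (6) is the indicator of $a_1=a_2$, $b_1=b_2$, $a_1\equiv b_1\pmod 2$, which is such a kernel. The initial vector evaluates it at $\mathbf a=\mathbf b=0$. Every insertion of cone elements thus has nonnegative expectation.

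Let $\langle\cdot\rangle_s$ denote the normalized insertion in (6) at time $s$. Then
$$\langle T_g\rangle_s\ge\langle T'\rangle_s,\qquad\langle W'_\zeta\rangle_s\ge\langle W\rangle_s,\qquad\langle D'\rangle_s\ge\langle D\rangle_s.\tag{9}$$
Set one twist to zero and integrate over $s$. This shows that $F$ is nonincreasing and $\hat F$ is nondecreasing in both $\Delta$ and $u$. Hence $\kappa_\epsilon$ *is nondecreasing and $\hat\kappa_\epsilon$ is nonincreasing in both parameters.*

The freedom in $\zeta$ gives a quantitative bound. Take $g=0$, and let $b_\pm\ge0$ be the time averages of $\langle\frac12\sum_je^{\pm(i\alpha n'_j+\eta)}\rangle_s$. Minimizing (9) over $\zeta$ shows that $2\sqrt{b_+b_-}$ is at least the time average of $\langle W\rangle_s$. The derivatives of $t^{-1}\ln Z_t(0,\eta)$ in $\Delta$ and $\eta$ are $b_++b_-$ and $\Delta(b_+-b_-)$, and they are locally bounded. Since $(\sqrt{b_+}-\sqrt{b_-})^2\ge c(b_+-b_-)^2$, we obtain almost everywhere
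$$\partial_\Delta\hat F\ge c\,(\partial_\eta\hat F)^2,\tag{10}$$
with $c$ locally uniform.

Finally, insert both $W'-W$ and $D'-D$ at zero twist. This shows that $\langle D\rangle_s$ is nondecreasing in $\Delta$. Integrating over $s$ and $u$, we find that $E_b$ is nondecreasing in $\Delta$ as well, a trend observed in Ref. [6].

At $\Delta=0$, $Z_t$ is the return amplitude of the relative motion. Its bound state has energy $-\sqrt{u^2+16}$ and weight $p=u/\sqrt{u^2+16}$ at the origin, and $\langle D\rangle_s=Z_sZ_{t-s}/Z_t$. Therefore, for all $\Delta$ and at zero twist,
$$E_b\ge\sqrt{u^2+16}-4>0,\qquad\langle D\rangle_s\ge p^2.\tag{11}$$

*The pair kernel.* For $E\le E_0$ the operator $K$ satisfies $0\le K\le1$, and $\|K\|=1$ exactly at $E_0$. By (11), $H_0-E$ remains invertible under small twists. Hence $K(g,\eta)$ is analytic in all parameters for small twists, up to and across $E_0$. In both pictures $K$ is a symmetric matrix with positive entries, and locally uniformly in the parameters
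$$K(n,n+1)\ge c,\qquad K(n,m)\le Ce^{-\mu|n-m|}\tag{12}$$
for some $\mu>0$. For $E<E_0$ set $G=(1-K)^{-1}=1+u\int_0^\infty e^{Et}De^{tM}D\,dt$. We need four facts.

(a) For $E\le E_0$, $0\le g<\kappa(E)$ and $0<z<1$,
$$\sum_jz^jK^j(n,m)\le Ce^{-g|n-m|}.\tag{13}$$
For $E<E_0$ this follows from (7), even with $z=1$. Each entry of $K^j$ is a positive Laplace transform, hence log-convex in $E$. Interpolating between $E_0-s\epsilon$ and $E_0+(1-s)\epsilon$ bounds its value at $E_0$ by $Ce^{-(1-s)\kappa_0|n-m|}\|K_{E_0+\epsilon}\|^{sj}$. Small $s$ and $\epsilon$ give (13).

(b) If $g>\kappa(E)$, every $\phi>0$ with $K\phi\le\phi$ obeys the Harnack bound
$$\phi(m)\le C_ge^{g|m-n|}\phi(n),\tag{14}$$
with $C_g$ uniform in the phase and for nearby parameters.

To see this, pick $E'<E$ with $\kappa(E')<g$. By (7), $G_{E'}(0,m)e^{gm}$ is unbounded for $m>0$, at every phase. Stopping paths at their first visit to $m$ gives $\phi(n)\ge\phi(m)G_{E'}(n,m)/G_{E'}(m,m)$. By compactness there is $L$ such that each $n$ has some $m\in(n,n+L]$ with $\phi(m)\le e^{g(m-n)}\phi(n)$. Iterate this, use $\phi(n\pm1)\le C\phi(n)$, and treat the other direction by reflection.

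(c) For a finite set $I$, let $P_I=\det(1-K_I)$ and $G_I=(1-K_I)^{-1}$, where $K_I$ is the restriction to $I$. Perron-Frobenius gives $P_I>0$. For $x\in I$ and $y\notin I$,
$$K(x,y)^2\le P_I/P_{I\setminus x}\le1.\tag{15}$$
Indeed, the ratio equals $1/G_I(x,x)$, and the Schur complement formula gives $0<P_{I\cup y}/P_I\le1-K(x,y)^2G_I(x,x)$.

(d) Let $A(g,\eta)=1-K(g,\eta)$. If $A(\pm g,0)$ has no bounded null vector at any phase, then $A=A(g,0)$ has an inverse with exponentially decaying entries.

Indeed, translation and compactness give $\|f\|_\infty\le C\|Af\|_\infty$. Applying this to $e^{-s|n-x|}f(n)$ with $s$ small gives $|f(x)|\le C\sup_ne^{-s|n-x|}|Af(n)|$. Thus $A$ is bounded below on $\ell^2$, and so is its adjoint $A(-g,0)$. The same estimate gives the decay of the inverse.

*Emergent duality.* Consider the logarithmic determinant per site
$$R(g,\eta)=\tfrac12\,\tau\ln(A^\dagger A),\qquad R_0=R(0,0).$$
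It is the same in both pictures. For $\epsilon>0$, the quantity $n^{-1}\ln\det(A^\dagger A+\epsilon)_{[1,n]}$ converges uniformly in the phase to $\tau\ln(A^\dagger A+\epsilon)$, by unique ergodicity and polynomial approximation. By the Cauchy-Binet formula this determinant is a positive combination of squared moduli of minors of $A$, each an exponential in $g$.

Letting $\epsilon\downarrow0$, we find that $R(g,0)$ is convex and even, and that $R$ is upper semicontinuous in all parameters. Also, uniformly in the phase,
$$\ln|\det A(g,\eta)_{[1,n]}|\le nR(g,\eta)+o(n).\tag{16}$$
Together with (15), this shows that $R_0$ is finite.

We recall from Ref. [15] that $\tau\ln|1-zX|=\int\ln|1-z\zeta|\,d\nu_X(\zeta)$, where $\nu_X$ is a probability measure on the spectrum of $X$ with moments $\tau(X^j)$. If the spectral radius is at most one, this expression is continuous as $z\uparrow1$, because $|1-z\zeta|^2\ge z|1-\zeta|^2$. Twisting does not change $\tau(K^j)$, so (13) gives
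$$R(g,0)=R_0\quad\text{for }0\le g<\kappa(E).\tag{17}$$

Now fix $(\Delta,u)$ with $\kappa_0=0$. We claim that there is $\delta>0$ such that, for all nearby parameters with $E\le E_0$, the operator $A(\delta,0)$ is invertible and
$$R(g,0)=R_0+\max\{0,\,g-\kappa(E)\},\qquad0\le g\le\delta.\tag{18}$$
This is a Thouless formula [16] for the infinite-range kernel $K$. We prove it in three steps.

*Step 1: solutions without flux.* Near the chosen point, (14) holds with rate $\mu/2$. A subsequential limit of $G_{E'}(\cdot,y)/G_{E'}(0,y)$, as $y\to\infty$ and $E'\uparrow E$, therefore gives a positive solution $\phi=K\phi$.

Let $f=Kf$ be real, with $|f(n)|\le Ce^{\delta|n|}$. Set $\rho_n=f(n)/\phi(n)$, $d_x=\rho_{x+1}-\rho_x$ and $\omega_{nm}=\phi(n)K(n,m)\phi(m)$. The flux
$$\mathcal J=\sum_{n\le x<m}\omega_{nm}(\rho_m-\rho_n)$$
does not depend on $x$. We show that $\mathcal J=0$ forces $f\propto\phi$ when $\delta$ is small.

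With $\chi_x=e^{-3\delta|x|}$, the sum $\mathcal E=\sum_x\chi_x\phi(x)^2d_x^2$ is finite. Multiply $\mathcal J=0$ by $\chi_xd_x$, sum over $x$, and write $\chi_x=\chi_n+(\chi_x-\chi_n)$. This gives
$$\sum_{n<m}\chi_n\omega_{nm}(\rho_m-\rho_n)^2\le\sum_{n<m}\chi_n\omega_{nm}\,(e^{3\delta(m-n)}-1)\Big(\sum_{n\le x<m}|d_x|\Big)^2.$$
The left side is at least $c\mathcal E$. For $n\le x<m$, (12) and (14) give $\omega_{nm}\le Ce^{-\mu(m-n)/2}\phi(x)^2$. By Cauchy-Schwarz the right side is then at most $C\delta\mathcal E$. Hence $\mathcal E=0$ for small $\delta$. We fix such a $\delta$ and shrink the neighborhood until $\kappa(E)<\delta$ throughout.

*Step 2: invertibility.* Let $\kappa(E)<g'<g\le\delta$. A bounded null vector of $A(g,0)$ yields a solution with $|f(n)|\le Ce^{gn}$. By (14), $ce^{-g'|n|}\le\phi(n)\le Ce^{g'|n|}$. The upper bound shows that $\mathcal J=0$, on sending $x\to-\infty$, so $f\propto\phi$. The lower bound then forces $f=0$. By reflection and (d), $A(g,0)$ is invertible, also at $E=E_0$.

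*Step 3: the slope.* Take $E<E_0$ and $\kappa(E)<g\le\delta$. The matrix $G^g(n,m)=e^{g(n-m)}A(g,0)^{-1}(n,m)$ is a second inverse of $A=1-K$. It differs from $G$, since $G(0,m)e^{gm}$ is unbounded. The columns of $G^g-G$ are solutions that decay at $-\infty$ and are $O(e^{gn})$ at $+\infty$.

The space of such solutions has dimension at most one. Otherwise it would contain a nonzero element without flux, and hence $\phi$. All its elements would then have zero flux, contradicting Step 1. So $G^g-G$ has rank one, with columns proportional to some $f$.

Let $\Pi$ project on $n>0$. Since $[A,\Pi]f=A\Pi f=-A(1-\Pi)f$, the rank-one operator $(G^g-G)[A,\Pi]$ fixes $f$ and therefore has trace one. Also ${\rm Tr}\,G[A,\Pi]=0$, because $G$ is symmetric and $[A,\Pi]$ is antisymmetric. Thus ${\rm Tr}\,G^g[A,\Pi]=1$. Its phase average is
$$\int\frac{d\theta}{2\pi}\sum_m(-m)\,G^g(0,m)A(m,0)=\partial_gR(g,0).$$
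The slope is therefore one. With (17) and convexity, this proves (18) for $E<E_0$. As $E\uparrow E_0$, $R_0$ converges by monotonicity and upper semicontinuity, and $R(g,0)$ converges for $g>\kappa_0$ by Step 2. This completes the proof of (18).

Near a point where $\kappa_0=\hat\kappa_0=0$, we can apply (18) in both pictures. The singular term $R_0$ cancels, leaving
$$\kappa(E)-\hat\kappa(E)=R(0,\delta)-R(\delta,0).\tag{19}$$
By Step 2, *the right side is real analytic in $(E,\Delta,u)$ across the edge $E_0$.* This replaces the Aubry-André identity $\kappa-\hat\kappa=\ln(\Delta/2)$ of a single atom.

*Anderson localization of pairs.* Suppose $\kappa_0>0$ and take $E=E_0$. We show that $\hat\kappa_0=0$ and that (3) holds. As in Ref. [14], we count the zeros of $P_n(\theta)=P_{[1,n]}$. Here positivity forces them to occur in conjugate pairs, which lets us treat the resonant phase $\theta=0$.

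For real $\theta$ let $v(\theta)=\ln P_n(\theta)-nR_0$. By (15), $|v(\theta+\alpha)-v(\theta)|\le C$. By concavity of the logarithm, $\int v\,d\theta\ge0$.

Let $N$ count the zeros of $P_n$ per period with $|{\rm Im}\,\theta|\le r=n^{-\sigma-1}$. For small fixed $\eta>0$, Jensen's formula and (16) give
$$\tfrac12N(\eta-r)\le n[R(0,\eta)-R_0]+o(n).$$
By the momentum versions of (17) and (18), $N=o(n)$ if $\hat\kappa_0>0$, and $N\le2n+o(n)$ otherwise.

Next we show that *if no zero lies within $r$ of a real $\theta_0$, then $v(\theta_0)\ge-o(n)$.* We average along the orbit, as in Ref. [17]. We have $|P_n|\le C^n$ in a strip and $P_n\ge c^n$ on the real axis. The Riesz representation therefore writes $v$ as a sum of $O(n)$ terms $\ln|e^{i\theta}-e^{i\theta_j}|$ over zeros $\theta_j$, plus a function with derivative $O(n)$.

Let $\bar v$ be the moving average of $v$ over a length $r^2$. Its total variation is $O(n\ln n)$, and the absence of nearby zeros gives $\bar v(\theta_0)\le v(\theta_0)+C$. The points $\theta_0+j\alpha$, $0\le j\le\sqrt n$, have discrepancy $O(n^{-c})$. By Koksma's inequality the mean of $\bar v$ over them is at least $-o(n)$. Each term is at most $\bar v(\theta_0)+C\sqrt n$, which proves the assertion.

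We also need a bound on $G_I$. For an interval $I$ of length $n$, write $v_I=\ln P_I-nR_0$. For any $0<g<\kappa_0$,
$$G_I(x,y)\le e^{-g|x-y|-v_I+o(n)}.\tag{20}$$
To see this, consider the cofactor $\det(1-zK_I)\,(1-zK_I)^{-1}(x,y)$, a polynomial in $z$ of degree less than $n$. On $[1-s,1-s^2]$, Eq. (13) and the analogue of (16) bound it by
$$C_s\exp\{n\,\tau\ln[1-(1-s)K]-g|x-y|+o(n)\}.$$
Chebyshev's inequality for polynomials extends this bound to $z=1$ at the cost of a factor $e^{Cn\sqrt s}$. Letting $s\to0$ gives (20).

Since $1-K$ is not invertible, (d) supplies a bounded solution $f$ with $f(0)\ne0$ at some phase $\theta_*$. The identity $f(x)=\sum_{y\in I,\,y'\notin I}G_I(x,y)K(y,y')f(y')$, together with (13) and (20), gives
$$|f(x)|\le e^{-g\,{\rm dist}(x,I^c)-v_I+o(n)}.\tag{21}$$

Take $x=0$. Every interval with ${\rm dist}(0,I^c)\ge\epsilon n$ must have $v_I\le-g\epsilon n/2$. These intervals correspond to about $(1-2\epsilon)n$ phases $\theta_*+j\alpha$, which are more than $2r$ apart by the Diophantine condition. Each phase has a zero within $r$. This zero is not real, since $P_n>0$, so its conjugate is a second one. Hence $N\ge2n-o(n)$, and in particular $\hat\kappa_0=0$.

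The intervals containing the origin thus use up almost all the zeros. If $v_{[1,n]}\le-\epsilon'n$, the next $c\epsilon'n$ translates to the right would have $v_I\le-\epsilon'n/2$. They would supply $2c\epsilon'n$ further zeros, which is impossible for $\epsilon\ll\epsilon'$ and large $n$. So $v_{[1,n]}\ge-o(n)$.

Now (21) with $I=[1,2x]$ gives the upper bound in (3), and the left tail is treated in the same way. By Perron-Frobenius the eigenvector is unique and positive. Equation (14) gives the matching lower bound.

It remains to move the phase to zero. The Fourier coefficients of $K^j(0,0)$ in $\theta$ are $k$ averages of entries of $\hat K^j$, so they are nonnegative. Thus $K^j(0,0)$ is largest at $\theta=0$. Its limit as $j\to\infty$ is the spectral weight of the eigenvalue one, which is positive at $\theta_*$ and hence at $\theta=0$. We may therefore take $\theta_*=0$, which proves (3).

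If instead $\hat\kappa_0>0$, the same proof in the momentum picture gives an eigenvector $\hat f(m)=e^{-\hat\kappa_0|m|+o(|m|)}$ at $k=0$. Then $\Phi(x)=\sum_m\hat f(m)e^{imx}$ is analytic, and $\Phi(\alpha n+\theta)$ solves $f=Kf$. On functions of the phase, $K$ preserves positivity and has $L^2$ norm one, so it also fixes $|\Phi|$. Uniqueness and $\Phi(0)>0$ give $\Phi=|\Phi|$. A zero would propagate along a dense orbit, so $\Phi>0$. This is the solution described in (ii).

*Tightly bound pairs.* Take $u$ large, $1\le u\Delta\le3$ and $E=E_0=-w$, so that $w=u+O(1)$. Put $d=w\Delta$ and $y=w^2(w/u-1)$. Expanding (2) in $1/w$ gives $A=uw^{-3}(y-Y)$, where $y$ is the top of the spectrum of $Y$. Uniformly for bounded twists, $Y=Y_0+w^{-2}Y_1+O(w^{-4})$, with
$$\begin{aligned}Y_0&=4+2(S+S^{-1})+d(\Omega+\Omega^{-1}),\\ Y_1&=D\,[\,T^4+d(WT^2+TWT+T^2W)+d^2W^2\,]\,D.\end{aligned}\tag{22}$$
Counting paths, we find that the coefficients of $S^2,S,\Omega^2,\Omega$ in $Y_1$ are $6$, $24$, $d^2$ and $d(10+2\cos\alpha)$. The other terms are their adjoints, a constant and multiples of $\Omega^{\pm1}S^{\pm1}$. None of these contributes below.

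For large fixed $g$ the term $2e^gS$ dominates $Y-y$. Factoring it out and expanding the logarithm gives $R(g,0)=g+B$. Here $B$ is independent of $g$, since traces are unchanged by twisting. Likewise $R(0,\eta)=\eta+\hat B$ for large fixed $\eta$.

The first correction to $B$ is $w^{-2}\tau[Y_1(Y_0-y)^{-1}]$, with
$$(Y_0-y)^{-1}=\tfrac12S^{-1}-\tfrac14S^{-1}(4-y+d\Omega+d\Omega^{-1})S^{-1}+\cdots.$$
For $\hat B$ we expand in $\Omega^{-1}$ instead. Up to $O(w^{-4})$,
$$B=\ln\frac{2u}{w^3}+\frac{12-\frac32(4-y)}{w^2},\qquad\hat B=\ln\frac{du}{w^3}+\frac{10+2\cos\alpha-(4-y)}{w^2}.$$
Since $d=u\Delta(1+y/w^2)$,
$$\hat B-B=\ln\frac{u\Delta}2+\frac{2\cos\alpha+y/2}{u^2}+O(u^{-4}).\tag{23}$$

Convexity gives $R_0\ge B$. If $\kappa_0=0$, then by (18) the slope of $R(g,0)$ is one at both ends of the range, so $R_0=B$. The same holds with hats. Hence $\hat B>B$ implies $\kappa_0>0$, and $\hat B<B$ implies $\hat\kappa_0>0$. For large $u$ the pair is therefore extended at $\Delta=1/u$ and localized at $\Delta=3/u$.

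If both rates vanish, then $B=\hat B$. In that case $d=2+O(u^{-2})$ and $y=4+2\varepsilon_*+O(u^{-2})$, and (23) becomes (5).

*Phase boundary.* By the last result and monotonicity in $u$, we have $\hat\kappa_0>0$ at small $\Delta$ for every $u$. For $\Delta>2$, the one-body Lyapunov exponent is at least $\ln(\Delta/2)$ at all energies [18]. Each positive one-body solution $\phi$ at energy $E/2<\varepsilon_1$ gives $e^{Et/2}e^{-th}(0,m)\le\phi(0)/\phi(m)$. Choosing the solution that grows towards $m$ shows that $\kappa_0>0$ at $u=0$, and hence at every $u$.

The regions $\kappa_0>0$ and $\hat\kappa_0>0$ are thus nonempty at each $u$, and we have seen that they are disjoint. They are also open in the $(\Delta,u)$ plane, as we now show.

Suppose $\kappa_0>0$ at some point. Then $\hat\kappa_0=0$ there, so nearby $R_0=R(0,\delta)-\delta+\hat\kappa_0$ at $E=E_0$. This makes $R_0$ lower semicontinuous at that point. For small fixed $g>0$, the difference $R(g,0)-R_0$ vanishes there by (17), so by upper semicontinuity it stays below $g$ nearby. But $\kappa_0=0$ would make it at least $g$, by (18) and convexity. The other region is treated in the same way.

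For each $u$ there is therefore a nonempty closed interval of $\Delta$ on which both rates vanish. Fix any point of this interval. Convexity gives $\partial_\eta\hat F\ge\hat F/\eta$, so (10) implies $-\partial_\Delta\hat\kappa_\epsilon\ge c\epsilon/\hat\kappa_\epsilon$ almost everywhere. This inequality can be integrated, since $\hat\kappa_\epsilon$ is locally Lipschitz in $(\epsilon,\Delta)$ for $\epsilon>0$.

The energy $E_0$ is concave in $\Delta$, so it has one-sided derivatives. By (19), $\kappa_\epsilon-\hat\kappa_\epsilon$ then has one-sided derivatives $a_\pm(\epsilon)$ in $\Delta$, and these are analytic at $\epsilon=0$. Since $\kappa_\epsilon$ is nondecreasing in $\Delta$,
$$a_\pm(\epsilon)\ge c\,\epsilon/\hat\kappa_\epsilon.\tag{24}$$
If $a_\pm(0)$ were zero, the left side would be $O(\epsilon)$. This contradicts $\hat\kappa_\epsilon\to0$, so $a_\pm(0)>0$. The interval is thus a single point $\Delta_{\rm cr}(u)\le2$. It depends continuously on $u$, because both regions are open.

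The two slopes are equal. By (18), $\kappa$ is analytic for $E<E_0$ near the critical point. The one-sided derivatives of $\kappa_\epsilon$ lie between $0$ and $a_\pm(\epsilon)$, and they differ by $\partial_E\kappa$ times the jump of $\partial_\Delta E_0$. A nonzero jump would bound $\partial_E\kappa$ and give $\kappa_\epsilon=O(\epsilon)$. However, the Hermitian part of $M(g,0)$ is $M+O(g^2)$, so $F(g)\le Cg^2$ and $\kappa_\epsilon\ge c\sqrt\epsilon$.

This proves (4). At $\Delta_{\rm cr}$, Eq. (14) excludes exponentially decaying eigenvectors in either picture. Statements (i)–(iii) and Eq. (5) are now established.

To prove strict monotonicity we compare derivatives in different parameters, an idea of Aizenman and Grimmett [19]. Return to the two copies, with $\eta=0$. Let $\mathcal I_X(t)$ be the unnormalized duplicated sum with $X$ inserted at time $s$, integrated over $0\le s\le t$. Put $\mathcal S=D'-D$, $\mathcal C=D'+D$ and $\mathcal T=T_g+T'$. A single hop breaks a pair, so $DT_gD=D'T'D'=0$. Hence
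$$\mathcal S\mathcal T\mathcal C+\mathcal C\mathcal T\mathcal S=2(D'T_g-DT').$$

The operators $\mathcal M^2-u\mathcal T\mathcal C$ and $\mathcal M^2-u\mathcal C\mathcal T$ lie in the cone. A derivative in $t$ inserts $\mathcal M$ on either chosen side of $X$ and adds a nonnegative boundary term. Using (9) and (11), we get
$$\mathcal I_{\mathcal S}''\ge u\,\mathcal I_{D'T_g-DT'}\ge up^2\,\mathcal I_{T_g-T'}.$$

At almost every $(\Delta,u)$ we have $\mathcal I_{\mathcal S}=tZ_tZ_t'[-\partial_uF+o(1)]$ and $\mathcal I_{T_g-T'}=tZ_tZ_t'[\partial_JF+o(1)]$. Here $Z_tZ_t'$ is the product of the two sums (6), and it grows at the rate $\Lambda=\lambda(g)+\lambda(0)>0$. It follows that
$$-\Lambda^2\partial_uF\ge up^2\,\partial_JF.\tag{25}$$
Otherwise $\mathcal I_{\mathcal S}''\ge\Lambda_1^2\mathcal I_{\mathcal S}$ for large $t$ and some $\Lambda_1>\Lambda$, and $\mathcal I_{\mathcal S}$ would grow too fast.

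Homogeneity in $(J,\Delta,u)$ gives $\partial_JF=F-\Delta\partial_\Delta F-u\partial_uF\ge-\Delta\partial_\Delta F$. So for $g\le1$, $F$ is locally nonincreasing along a direction $(du,d\Delta)=(1,-c)$. The localized region is stable along this direction, and $\Delta_{\rm cr}$ is strictly decreasing. In particular, $\Delta_{\rm cr}(u)<2$ for every $u>0$.

*Weakly bound pairs.* Finally, fix $\Delta<2$ and let $u\to0$ at $E=E_0$. We use three one-body results.

- The spectral measure of $h$ at a site is $1/2$-Hölder continuous, uniformly in $\theta$ [20].
- The normalized eigenfunctions $\varphi_s$ of $h$ in the momentum picture obey $\int dk\sum_s|\varphi_s(0)\varphi_s(m)|\le Ce^{-c|m|}$ [21].
- The Lyapunov exponent is continuous in the energy and vanishes on the spectrum [18].

Write $q_t=e^{-t(h-\varepsilon_1)}$. Then $K(n,m)=u\int e^{-E_bt}q_t(n,m)^2dt$, with $cu^2\le E_b\le u$. The first result gives $q_t(0,0)\le C(1+t)^{-1/2}$, so $\tau(K)\le Cu\ln(1/u)$.

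The second result gives $\tau[q_t(q_t)^\dagger]\le C$ for $q_t$ twisted by any $\eta$ in a range independent of $u$ and $t$. In the position picture this says that $\int d\theta\sum_m|q_t^{\theta-i\eta}(0,m)|^2\le C$. With (12), it shows that $K(0,\eta)$ is a bounded operator inside this range and that $\tau|K(0,\eta)|\le Cu/E_b\le C/u$.

Fix $\eta>0$ with $3\eta$ inside the range. The three-lines theorem gives
$$\tau|K(0,\eta)|\le C[u\ln(1/u)]^{2/3}u^{-1/3}\to0.$$
Hence $R(0,\eta)\le\ln\tau|A(0,\eta)|\le o(1)$.

To bound $R_0$ from below, let $L=\lceil\ln^2u\rceil$, and let $k_L$ be the minimum of $K(0,m)$ over all phases and $|m|\le L$. For $u\le\epsilon$, Cauchy-Schwarz gives $K(0,m)\ge u\epsilon[(h-\varepsilon_1+\epsilon)^{-1}(0,m)]^2$. Below the spectrum this Green's function decays uniformly at the Lyapunov rate. The third result therefore yields $\ln(1/k_L)=o(L)$.

Remove every $L$th site from a long interval. Let $\varphi$ be the Perron vector of $K$ on the full interval. Each remaining site $n$ has a removed site $x$ within distance $L$, and $K(n,x)\varphi(x)\ge k_L^2\varphi(n)$. The restriction of $K$ to the remaining sites thus has norm at most $1-k_L^2$. On these sites, $\ln\det(1-K)\ge-C\ln(1/k_L)\,{\rm Tr}\,K$.

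Now restore the removed sites from left to right. By (15), each multiplies the determinant by at least $k_L^2$. With (16),
$$R_0\ge-C\,[\tau(K)+1/L]\ln(1/k_L)\to0.$$
If $\hat\kappa_0$ vanished, (18) and convexity would give $R(0,\eta)\ge R_0+\eta$. This is impossible for small $u$. Hence $\Delta_{\rm cr}(u)\to2$, which completes (iv).

*Implications for experiments.* The boundary $\Delta_{\rm cr}$ maps $(0,\infty)$ bijectively onto $(0,2)$. At any fixed $0<\Delta<2J$, increasing the attraction therefore takes the pair ground state through exactly one transition. Beyond it, the localization length $1/\kappa_0$ never increases with $\Delta$ or $|U|$.

On the extended side, $\hat\kappa_0$ governs the decay of the Bragg peaks at momenta $2\pi\beta m$ in the distribution of on-site pairs. Equation (4) predicts that this rate and the inverse localization length vanish linearly, with slopes of equal magnitude. Our results concern the lowest attractive and the highest repulsive state. They do not determine the mobility edges of excited pairs, which also enter expansion experiments.
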